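\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Nn}{\mathcal{N}_n}
\newcommand{\Rn}{\mathcal{R}_n}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Decompounding without an inverse: identifiability, minimax rates and adaptation for arbitrary random sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

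\begin{abstract}
We estimate the density of $X_1$ from $n$ copies of a random sum $Y=X_1+\dots+X_N$, where the law of $N$ is known and has a finite mean. The usual Fourier estimators invert the generating function $G$ of $N$ and break down at its critical points. We determine what can be achieved for every $G$. For densities of Sobolev regularity $\beta$ with tails bounded by $e^{-w(t)}$, where $w$ is a regular concave weight, there are exactly three possibilities. If $G'$ has no zero in the open unit disc, or if $\PP(N=1)>0$ and $\int_1^\infty w(t)t^{-2}\dd t=\infty$, the minimax $L^2$-risk has the order $n^{-2\beta/(2\beta+1)}$ of direct observations. If $\PP(N=1)=0$ and the integral diverges, it has the order $(\int_1^\infty (w(t)\wedge\log n)t^{-2}\dd t)^{-2\beta}$. In all other cases the density is not identifiable. One estimator, which depends only on the law of $N$, attains these rates with no logarithmic loss. For grouped data, where $N$ is constant, we find the minimax rate for arbitrary tail weights, with no assumption on the zeros of the characteristic function. We also obtain polynomial rates in the presence of zeros of bounded order.
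\end{abstract}

\section{Introduction}

\subsection{Motivation}

In several classical inverse problems the characteristic function of the observations is a known transform of the one of interest, $\phi_Y=\mathbf T(\phi_X)$. Duval and Kappus \cite{DK18} propose a general way to handle them: apply $\mathbf T^{-1}$ to the empirical characteristic function, and discard the frequencies beyond the last one at which the signal stands out from the noise. They prove oracle inequalities, with a logarithmic loss, for deconvolution and for compound Poisson processes, after having treated grouped data in \cite{DK17}. Their scheme rests on the hypothesis that $\mathbf T$ has a continuous inverse. We remove this hypothesis, and the logarithmic loss, for the family of models that contains both of their nonlinear examples, namely random sums $Y=X_1+\dots+X_N$.

For a random sum, $\mathbf T$ is composition with the generating function $G$ of $N$. When $N$ is Poisson, $G'$ never vanishes and the problem is well understood (see e.g. \cite{BG03,vEGS07,CDG14}); Coca \cite{Coca18} gives adaptive estimators without logarithmic loss. Other counting laws appear in queueing and insurance. Geometric sums are studied in \cite{HP06}, and B{\o}gsted and Pitts \cite{BP10} treat general $N$ and positive summands by reversion of power series. The closest work to ours is that of Belomestny, Morozova and Panov \cite{BMP24}. They consider general $N$, invert the transformation, and obtain minimax rates on suitable classes of laws for $N$ and $X_1$. In particular they recover the rate of direct observations on such classes when $\PP(N=1)>0$. The case of a constant $N$, or grouped data, is studied in \cite{LW02,Meister07,DZ15,DK17}, under the assumption that the characteristic function has no real zero.

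The obstacle to inversion is the set of critical points of $G$, and it is not a rare one. There is a critical point in the unit disc when $N$ is constant and at least $2$, when $N$ is uniform on $\{1,\dots,K\}$ with $K\ge2$, and when $N-1$ is Poisson with mean larger than $1$. For $N=2$ it has long been known that the law of $Y$ need not determine that of $X_1$ \cite[Section XV.2a]{Feller}. To our knowledge, it was not known for which counting laws and which tails the density can be estimated, nor at what rate, once the characteristic function is allowed to meet the critical points.

Theorem \ref{thm:main} answers both questions for every $N$ with a finite mean. If $\PP(N=1)>0$ there is no intermediate regime: either the class is not identifiable, or the rate is that of direct observations. If $\PP(N=1)=0$ the rate is never polynomial, even for compactly supported densities, and we compute it as a function of the tail weight. For grouped data it is $(\log n)^{-2\beta}$ for compact support, $(\log n)^{-\beta}$ for Gaussian tails and $(\log\log n)^{-2\beta}$ for exponential tails. These are worst cases. The estimator that attains them converges at a polynomial rate for the uniform density and for many others whose characteristic function vanishes.

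The rest of this section describes the estimator. Section \ref{sec:gen} deals with general counting laws and Section \ref{sec:group} with grouped data. Section \ref{sec:concl} lists what remains open, and the proofs are in Section \ref{sec:proofs}.

\subsection{Methodology}

\paragraph{Notations.}
For a finite measure or an integrable function $\mu$ we write $\phi_\mu(u)=\int e^{iux}\mu(\mathrm dx)$. A density is identified with its measure. The target density is $f$, we set $\phi=\phi_f$, and $f_m$ is the function with Fourier transform $\phi\mathbf 1_{[-m,m]}$. The norms of $L^2(\R)$ and $L^2(B)$ are $\|\cdot\|$ and $\|\cdot\|_B$, the Lebesgue measure of $B$ is $|B|$, and $\D$ is the open unit disc.

\paragraph{Statistical setting.}
We observe independent copies $Y_1,\dots,Y_n$ of $Y=\sum_{j=1}^N X_j$. The $X_j$ are i.i.d. with density $f$ and independent of $N$. The probabilities $p_j=\PP(N=j)$ are known and $0<\bar N:=\E[N]<\infty$. With $G(z)=\sum_j p_jz^j$ we have $\phi_Y=G(\phi)$.

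A \emph{weight} is a nondecreasing function $w:[0,\infty)\to[0,\infty]$ such that $w(1)<\infty$ and $\int_0^\infty e^{-w}<\infty$. For $\beta>0$, let $\F=\F(\beta,L,w,M)$ be the set of densities with
\begin{equation}\label{eq:class}
\int_\R(1+|u|)^{2\beta}|\phi(u)|^2\dd u\le L,\qquad \PP(|X_1|>t)\le Me^{-w(t)}\quad\text{for all }t\ge0 .
\end{equation}
The minimax risk is $\Rn=\inf_{\tilde f}\sup_{f\in\F}\E\|\tilde f-f\|^2$. The constants $c,C$ may change from line to line. They depend only on the law of $N$, on the parameters of the class, and on any exponent that has been fixed. All bounds are stated for $n\ge n_0$, where $n_0$ depends on the same quantities.

\paragraph{Heuristic of the procedure.}
The curve $u\mapsto\phi(u)$ starts at $1$ and tends to $0$, and we see its image under $G$ with an error of order $n^{-1/2}$. Away from the critical points the image can be lifted by continuity. If the curve rests at a critical point over an interval, it can leave along several branches that have the same image. If it only has a contact of finite order, smoothness selects the branch. The tails of $f$ decide which of the two can happen. The origin plays a special role, since every $\phi$ approaches it and it is critical exactly when $p_1=0$.

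We do not follow the branches explicitly. We keep all the probability laws that fit the data, and shrink towards zero as far as they allow. This is the confidence set form of soft thresholding \cite{Donoho95}, applied on blocks of frequencies as in \cite{Efro85}.

\paragraph{The adaptive procedure.}
Set
\[
\hat\psi_n(u)=\frac1n\sum_{j=1}^ne^{iuY_j}\mathbf 1_{\{Y_j\ne0\}},\qquad \psi_\mu=G(\phi_\mu)-p_0,\qquad \eps_n=7\sqrt{\frac{\log n}{n}} .
\]
The \emph{blocks} are $[0,1)$ and the intervals $[2^{j-1},2^j)$ with $2\le2^j\le n$. A block is \emph{long} if $|B|\ge(\log n)^3$. Let $\mathcal C_n$ be the set of finitely supported probability measures $\mu$, with rational atoms and masses, such that
\begin{equation}\label{eq:conf}
\sup_{0\le u\le n}|\hat\psi_n(u)-\psi_\mu(u)|<\eps_n,\qquad
\|\hat\psi_n-\psi_\mu\|_B^2<\frac{4|B|}{n}\quad\text{for every long block }B .
\end{equation}
On each block $B$, let $\hat\phi_n$ be the element of smallest norm in the closed convex hull of $\{\phi_\mu:\mu\in\mathcal C_n\}$ in $L^2(B)$. Set $\hat\phi_n=0$ on the rest of $[0,\infty)$, and everywhere if $\mathcal C_n$ is empty. Extend by $\hat\phi_n(-u)=\overline{\hat\phi_n(u)}$ and define
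\[
\hat f_n(x)=\frac1{2\pi}\int_\R e^{-iux}\hat\phi_n(u)\dd u .
\]
The candidates form a countable set, so $\hat f_n$ is measurable. It does not depend on $\beta$, $L$, $w$ or $M$.

Its risk is controlled by a deterministic quantity. Let $\Nn(f)$ be the set of all probability measures $\mu$ such that $|G(\phi_\mu)-G(\phi)|\le2\eps_n$ on $[-n,n]$ and $\|G(\phi_\mu)-G(\phi)\|_B^2\le16|B|/n$ on every long block. Put $d_B(f)=\sup_{\mu\in\Nn(f)}\|\phi_\mu-\phi\|_B$.

\begin{proposition}\label{prop:risk}
For every weight $w$, every $f\in\F$ and $1\le m\le n/2$,
\[
\E\|\hat f_n-f\|^2\le\|f-f_m\|^2+\frac1\pi\sum_{B:\ \inf B<m}d_B(f)^2+\frac Cn .
\]
\end{proposition}

The blocks in this sum are contained in $[0,2m]$.

\section{Decompounding with a general counting law}\label{sec:gen}

\subsection{Statistical setting}

The tails enter through
\[
\Lambda_n=\int_1^\infty\frac{w(t)\wedge\log n}{t^2}\dd t,\qquad \Lambda_\infty=\int_1^\infty\frac{w(t)}{t^2}\dd t .
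\]
We call a weight \emph{regular} if it is continuous, $w(0)=0$, it is $C^1$ on $(0,\infty)$, $w'$ is nonincreasing and $tw'(t)$ is nondecreasing. Examples are $q\log(1+t)$ for $q>1$, $t^\gamma$ for $0<\gamma\le1$, and
\[
w_a(t)=\int_0^t\frac{\mathrm dx}{\log^a(e^a+x)}\sim\frac t{(\log t)^a},\qquad a>0 .
\]
Regular weights describe tails from polynomial to exponential. Upper bounds for $w(t)=t$ also apply to all lighter tails.

\subsection{Minimax rates and adaptive upper bound}

\begin{theorem}\label{thm:main}
Let $0<\bar N<\infty$, $\beta>0$ and let $w$ be regular. If $L$ and $M$ are large enough, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $G'$ has no zero in $\D$, or $p_1>0$ and $\Lambda_\infty=\infty$. Then $\Rn\asymp n^{-2\beta/(2\beta+1)}$.
\item[(ii)] $p_1=0$ and $\Lambda_\infty=\infty$. Then $\Rn\asymp\Lambda_n^{-2\beta}$.
\item[(iii)] $G'$ has a zero in $\D$ and $\Lambda_\infty<\infty$. Then two distinct densities in $\F$ give the same law to $Y$.
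\end{enumerate}
The upper bounds in (i) and (ii) hold for all $L$ and $M$, and $\hat f_n$ attains them.
\end{theorem}

The upper bound in (i) comes from an oracle inequality whose main term depends on $N$ only through $p_1$.

\begin{theorem}\label{thm:oracle}
Assume either that $G'$ has no zero in $\D$, or that $p_1>0$, $w$ is regular and $\Lambda_\infty=\infty$. For every $\kappa>0$ and $f\in\F$,
\[
\E\|\hat f_n-f\|^2\le\inf_{1\le m\le n/2}\Big\{\|f-f_m\|^2+163\,\frac{m}{p_1^2\,n}\Big\}+Cn^{-1+\kappa}.
\]
\end{theorem}

When $p_1=0$, lighter tails do not restore a polynomial rate.

\begin{proposition}\label{prop:compact}
Let $w=0$ on $[0,1]$ and $w=\infty$ elsewhere, so that the densities in $\F$ are supported by $[-1,1]$. Let $L$ and $M$ be large enough. If $p_1>0$, then $\Rn\asymp n^{-2\beta/(2\beta+1)}$. If $p_1=0$, then
\[
c\,(\log n\,\log\log n)^{-2\beta}\le\Rn\le C\Big(\frac{\log n}{\log\log n}\Big)^{-2\beta}.
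\]
\end{proposition}

\paragraph{Discussion on the rates.}
The counting laws fall into three groups.
\begin{itemize}
\item \textbf{No critical point.} This covers the Poisson and negative binomial laws, and the binomial laws with success probability at most $1/2$. The direct rate holds for every weight. Moreover every density, whatever its tails, is determined by the law of $Y$ (Lemma \ref{lem:exit} with $\eps=0$). By (iii), no other counting law has this property.
\item \textbf{Critical points, and $p_1>0$.} This covers the binomial laws with at least two trials and success probability in $(1/2,1)$, the uniform laws on $\{1,\dots,K\}$ with $K\ge2$, and $1+\mathrm{Poisson}(\lambda)$ with $\lambda>1$. The transition is abrupt. The weight $w_a$ gives the direct rate for $a\le1$, and a class that is not identifiable for $a>1$. In particular, finiteness of all moments is not enough.
\item \textbf{No single summand, $p_1=0$.} The rate is $(\log\log n)^{-2\beta}$ for exponential tails and $(\log\log\log n)^{-2\beta}$ for the weight $w_1$. It does not depend on any other feature of $N$.
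\end{itemize}

\section{Grouped data}\label{sec:group}

\subsection{Statistical setting}

Let $N=K$ be constant, $K\ge2$, so that $Y$ has density $f^{*K}$. The estimators of \cite{Meister07,DK17} extract a $K$-th root of the empirical characteristic function, and their analysis requires that $\phi$ does not vanish. This excludes the uniform law, and more generally every symmetric density with compact support. We make no such assumption.

\subsection{Risk bounds}

For grouped data the formula of Theorem \ref{thm:main} (ii) needs no regularity of the weight.

\begin{theorem}\label{thm:group}
Let $N=K\ge2$, $\beta>0$ and let $w$ be any weight. If $L$ and $M$ are large enough, then $\Rn\asymp\Lambda_n^{-2\beta}$. The upper bound is attained by $\hat f_n$, and it holds for every bounded $N$ and all $L,M$.
\end{theorem}

The rate is $(\log n)^{-2\beta(1-1/\gamma)}$ for $w(t)=t^\gamma$ with $\gamma>1$, and $(\log n)^{-2\beta}$ for compact support. The least favourable densities have a characteristic function that is extremely small over a long range of frequencies. Isolated zeros cost much less.

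\begin{theorem}\label{thm:zeros}
Let $N=K\ge2$. Assume that $\PP(|X_1|>t)\le Me^{-w(t)}$ for a regular weight with $w(t)/\log t\to\infty$. Assume also that, for some $b>1/2$, $A\ge1$ and some integer $s\ge0$,
\begin{equation}\label{eq:Z}
|\phi(u)|\le A(1+|u|)^{-b},\qquad\max_{0\le i\le s}|\phi^{(i)}(u)|\ge A^{-1}(1+|u|)^{-b},\qquad u\in\R .
\end{equation}
Then, for every $\kappa\in(0,1/2)$ and uniformly over these densities,
\[
\E\|\hat f_n-f\|^2\le Cn^{-(1-\kappa)\frac{2b-1}{2Kb}} .
\]
\end{theorem}

The exponent $(2b-1)/(2Kb)$ is the one known in the zero-free case $s=0$ \cite{Meister07,DK17}. Condition \eqref{eq:Z} holds with $b=1$ for every compactly supported, piecewise $C^2$ density with at least one jump. Indeed, if the jumps $J_l$ are located at $x_l$, then $\phi^{(j)}(u)=-(iu)^{-1}\sum_lJ_l(ix_l)^je^{iux_l}+O(u^{-2})$, and the Vandermonde matrix of the $x_l$ is invertible. On bounded sets the zeros of the entire function $\phi$ have bounded order. For all these densities the risk is at most $n^{-1/(2K)+o(1)}$.

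\section{Concluding remarks}\label{sec:concl}

\paragraph{Comments on the adaptive procedure.}
The candidates in $\mathcal C_n$ are subject to no tail constraint. Positivity makes this possible: a probability measure that fits the data inherits the tails of $f$, up to a small mass (Lemma \ref{lem:transfer}). The price of this generality is computational, since $\mathcal C_n$ is not defined by convex constraints, and we have no fast algorithm. The remainder in Theorem \ref{thm:oracle} involves a constant obtained by compactness, and the law of $N$ is fixed throughout.

\paragraph{Remaining cases.}
If $p_1=0$, $N$ is not constant and the tails are lighter than exponential, our bounds do not match exactly; for compact support they differ by powers of $\log\log n$. Positive summands are always identifiable through the Laplace transform. Our upper bounds apply to them, but may not be sharp when $p_1=0$. Finally, we have not removed the arbitrarily small loss $\kappa$ in Theorem \ref{thm:zeros}.

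\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The function $G$ is $C^1$ and $\bar N$-Lipschitz on $\overline\D$. If $\varpi$ is the modulus of continuity of $G'$, then
\begin{equation}\label{eq:local}
|G(z')-G(z)|\ge\big(|G'(z)|-\varpi(|z'-z|)\big)|z'-z|,\qquad z,z'\in\overline\D .
\end{equation}

On $\F$ the first moment is bounded, so the functions $\phi$ are uniformly Lipschitz. With the Sobolev bound this gives $|\phi(u)|^3\le C|u|^{-2\beta}$. By Prokhorov's theorem and Fatou's lemma, $\F$ is compact for weak convergence, and weak convergence in $\F$ implies uniform convergence of the characteristic functions. A density has $|\phi(u)|<1$ for $u\ne0$. Hence, for every $v>0$,
\begin{equation}\label{eq:inside}
\sup_{f\in\F}\sup_{|u|\ge v}|\phi(u)|<1 .
\end{equation}

Let $I$ be an interval of length $r$ and $0\le i<j$. Taylor's formula and the equivalence of norms on polynomials of degree less than $j$ give
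\begin{equation}\label{eq:interp}
\sup_I|g^{(i)}|\le C_j\Big(r^{-i}\sup_I|g|+r^{j-i}\sup_I|g^{(j)}|\Big).
\end{equation}
We also use the Remez inequality \cite{Remez}: if $P$ is a complex polynomial of degree at most $d$ and $E\subset I$ is measurable, then $\sup_I|P|\le(4|I|/|E|)^d\sup_E|P|$.

For $a>0$ let $T(a)=\inf\{t\ge1:w(t)\ge a\}$. Then $\PP(|X_1|>T(a))\le Me^{-a}$ on $\F$, and by Fubini's theorem
\begin{equation}\label{eq:Lambda}
\Lambda_n=\int_0^{\log n}\frac{\mathrm da}{T(a)}\le\log n .
\end{equation}
A regular weight is concave and subadditive. It satisfies $w(t/4)\ge w(t)/4$, $w(t)\le w(1)t$ for $t\ge1$, and $a/T(a)\le w(1)$.

\begin{lemma}\label{lem:exit}
Let $f$ be a density with $|G'(\phi)|\ge c_0>0$ on $[0,U]$, and let $r>0$ satisfy $\varpi(r)\le c_0/2$. If $\mu$ is a probability measure and $|G(\phi_\mu)-G(\phi)|\le\eps<c_0r/2$ on $[0,U]$, then $|\phi_\mu-\phi|\le2\eps/c_0$ on $[0,U]$.
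\end{lemma}

\begin{proof}
The continuous function $|\phi_\mu-\phi|$ vanishes at $0$, and by \eqref{eq:local} it cannot take the value $r$. So it stays below $r$, and \eqref{eq:local} gives the bound.
\end{proof}

Since $G'(1)=\bar N$, there is $u_0\in(0,1]$ such that $|G'(\phi)|\ge\bar N/2$ on $[0,u_0]$ for all $f\in\F$. Therefore
\begin{equation}\label{eq:origin}
\sup_{|u|\le u_0}|\phi_\mu(u)-\phi(u)|\le C\eps_n\qquad\text{for all }f\in\F,\ \mu\in\Nn(f).
\end{equation}

The next construction is Ingham's \cite{Ingham}. We need it with a constant that does not depend on the sequence.

\begin{lemma}\label{lem:ingham}
Let $0<t_1\le t_2\le\dots$ be a finite or infinite sequence, let $4\sum_j1/t_j\le\lambda<\infty$, and put $\mathsf n(t)=\#\{j:et_j\le t\}$. There is an even density $\varrho$ such that $\phi_\varrho$ vanishes outside $(-\lambda,\lambda)$, $\varrho(x)\le\varrho(0)e^{-4\mathsf n(|x|)}$, and
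\[
\int_{|x|>t}\varrho(x)\dd x\le C_0e^{-2\mathsf n(t)},\qquad t\ge0,
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $S(x)=\prod_j\sinc^4(x/t_j)$, where $\sinc y=\sin y/y$, and $\varrho=S/\int S$. The function $S$ is the characteristic function of a sum of independent uniform variables, and this sum lies in $[-\lambda,\lambda]$. This gives the support of $\phi_\varrho$. From $|\sinc y|\le1/|y|$ we get $S(x)\le e^{-4\mathsf n(|x|)}$. It remains to show that $\int S^{1/2}\le C_0\int S$.

Let $h=(\sum_jt_j^{-2})^{-1/2}\le t_1$. As $\sinc y\ge e^{-y^2}$ for $|y|\le1$, we have $\int S\ge ch$. We also have $\sinc^2y\le e^{-c(y^2\wedge1)}$. Hence $S^{1/2}(x)\le e^{-cx^2/h^2}$ for $|x|\le t_1$, and $S^{1/2}(x)\le(t_1/x)^2e^{c-ct_1^2/h^2}$ for $|x|>t_1$. Both bounds integrate to at most $Ch$, and these constants are absolute.
\end{proof}

\begin{lemma}\label{lem:transfer}
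Let $\mu,\mu'$ be probability measures with $|\phi_\mu-\phi_{\mu'}|\le\eps$ on $[-U,U]$. If $j\ge1$ is an integer and $16ej\le Ut$, then
\[
\mu'(|x|>t)\le\mu(|x|>t/4)+2C_0e^{-2j}+16j\eps .
\]
\end{lemma}

\begin{proof}
Take $\varrho$ from Lemma \ref{lem:ingham} with $t_1=\dots=t_j=t/(4e)$ and $\lambda=16ej/t\le U$. It has mass at most $C_0e^{-2j}$ outside $[-t/4,t/4]$. By Fourier inversion $|(\mu-\mu')*\varrho|\le\lambda\eps/\pi$. So the masses that $\mu*\varrho$ and $\mu'*\varrho$ give to $[-t/2,t/2]$ differ by at most $16j\eps$. Finally,
\begin{align*}
\mu'(|x|>t)&\le(\mu'*\varrho)(|x|>t/2)+C_0e^{-2j},\\
(\mu*\varrho)(|x|>t/2)&\le\mu(|x|>t/4)+C_0e^{-2j}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:reg}
Let $w$ be regular, $f\in\F$ and $\mu\in\Nn(f)$. Then
\begin{equation}\label{eq:tailmu}
\mu(|x|>t)\le Ce^{-cw(t)}+C\eps_n\log n,\qquad t\ge0 .
\end{equation}
Moreover, there is a probability measure $\mu'$ such that $\sup_\R|\phi_\mu-\phi_{\mu'}|\le C\eps_n\log n$ and $\mu'(|x|>t)\le Ce^{-cw(t)}$ for all $t\ge0$.
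\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:transfer} to \eqref{eq:origin} with $j=\lceil cw(t)\wedge\log n\rceil$. Since $w(t)\le w(1)t$, this choice is allowed when $c\le1/4$ is small and $t$ exceeds a constant. This proves \eqref{eq:tailmu}, which is trivial for bounded $t$. To obtain $\mu'$, choose $t_*$ with $e^{-cw(t_*)}=\eps_n\log n$ and move the mass of $\{|x|>t_*\}$ to the origin.
\end{proof}

The following lemma carries the estimate across contacts of finite order. Put $\eps_n^*=\eps_n(\log n)^2$ and
\[
\Gamma(z,\tau)=\inf\big\{|G(z')-G(z)|:\ z'\in\overline\D,\ \tau/2\le|z'-z|\le\tau\big\}.
\]

\begin{lemma}\label{lem:cross}
Let $w$ be regular with $w(t)/\log t\to\infty$, and let $\eta\in(0,1)$. There is $\tau_0>0$ such that the following holds for $f\in\F$, $\eps_n^*\le\tau\le\tau_0$ and $U\le n$. Suppose that every interval of length $\tau^\eta$ in $[u_0/2,U]$ contains a point $v$ with $\Gamma(\phi(v),\tau)\ge\eps_n^*$. Then $|\phi_\mu-\phi|\le2\tau$ on $[0,U]$ for all $\mu\in\Nn(f)$.
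\end{lemma}

\begin{proof}
Take $\mu'$ from Lemma \ref{lem:reg} and set $\delta=\phi_{\mu'}-\phi$. Each moment of $\mu'$ and of $f$ is bounded by a constant, hence so is each derivative of $\delta$. For large $n$ we have $|\phi_\mu-\phi_{\mu'}|<\eps_n^*$, and
\[
|G(\phi_{\mu'})-G(\phi)|<\eps_n^*\ \text{ on }[0,n],\qquad|\delta|<\eps_n^*\ \text{ on }[0,u_0].
\]
It suffices to show that $|\delta|<\tau$ on $[0,U]$. Otherwise let $u^*>u_0$ be the first point where $|\delta|=\tau$. Fix an integer $j>1/\eta$. By \eqref{eq:interp}, $|\delta'|\le C\tau^{1-1/j}$ on $[u^*-\tau^{1/j},u^*]$. If $\tau_0$ is small, it follows that $\tau/2\le|\delta|\le\tau$ on $[u^*-\tau^\eta,u^*]\subset[u_0/2,U]$. This interval contains a point $v$ as in the statement, and there $|G(\phi_{\mu'})-G(\phi)|\ge\eps_n^*$, a contradiction.
\end{proof}

The last lemma is a quantitative form of Beurling's quasi-analyticity theorem (see \cite[Chapter VII]{Koosis}). Spreading smallness by repeated polynomial approximation is a known idea; compare \cite{NSV04}.

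\begin{lemma}\label{lem:prop}
Let $A\ge1$ and $\theta\in(0,1]$. There is $c=c(A,\theta)>0$ with the following property. Let $w$ be a weight with $\Lambda_n\ge1/c$, and let $\nu$ be a complex measure such that
\begin{equation}\label{eq:H}
|\nu|(\R)\le A,\qquad|\nu|(|x|>AT(a))\le Ae^{-a/A}\quad\text{for }0<a\le\log n .
\end{equation}
Let $E=\{u:|\phi_\nu(u)|\le An^{-1/A}\}$, and suppose that $v\in\R$ and $R>0$ satisfy
\begin{equation}\label{eq:dens}
|E\cap[v,v+r]|\ge\theta r\qquad\text{for all }0<r\le R .
\end{equation}
Then $|\phi_\nu|\le Ae^{-c\Lambda_n}$ on $[v-\rho,v]$, where $\rho=R\wedge c\Lambda_n$. If $w$ is regular, one can also take $\rho=c\,(1\wedge R/w(1))\Lambda_n$.
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1/2)$ so small that $(8/\theta)\max(e^{-1/(2A\gamma)},eA\gamma)\le1/(6e)$, and assume $\Lambda_n\ge2/\gamma^2$. Define
\[
a_i=\gamma^i\log n,\qquad E_i=\{|\phi_\nu|\le Ae^{-a_i/A}\},\qquad r_i=R\wedge\frac{\gamma^2a_i}{T(a_i)},
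\]
and $v_0=v$, $v_{i+1}=v_i-r_i$. Let $i_*$ be the last index with $a_i\ge\gamma\Lambda_n/2$. We show by induction, for $i\le i_*+1$, that $[v_i,v]\subset E_i$ up to the endpoint $v$ when $i=0$, and that \eqref{eq:dens} holds for $(E_i,v_i)$.

Assume this for some $i\le i_*$. Put $d=\lceil\gamma a_i\rceil$, so that $d\le2\gamma a_i$, and $I=[v_i-r_i,v_i+r_i]$. Restrict $\nu$ to $\{|x|\le AT(a_i)\}$, and let $P$ be the Taylor polynomial of degree $d-1$ at $v_i$ of the Fourier transform of this restriction. On $I$,
\[
|\phi_\nu-P|\le Ae^{-a_i/A}+A\frac{(AT(a_i)r_i)^d}{d!}\le Ae^{-d/(2A\gamma)}+A(eA\gamma)^d .
\]
Since $|E_i\cap I|\ge\theta|I|/2$, the Remez inequality gives
\[
\sup_I|\phi_\nu|\le2\Big(\frac8\theta\Big)^d\Big(2Ae^{-d/(2A\gamma)}+A(eA\gamma)^d\Big)\le6A(6e)^{-d}\le Ae^{-a_{i+1}/A}.
\]
Thus $E_{i+1}$ contains $E_i\cup I$. Adding the full interval $[v_{i+1},v_i]$ on the left preserves \eqref{eq:dens}, so the induction step is complete.

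We have $a_{i_*+1}\ge\gamma^2\Lambda_n/2$, which gives the stated bound on $[v_{i_*+1},v]$. Next, $a_{i_*}<\Lambda_n/2$, and $T\ge1$ is nondecreasing. So by \eqref{eq:Lambda},
\[
\frac{\Lambda_n}2\le\int_{a_{i_*}}^{a_0}\frac{\mathrm da}{T(a)}\le\frac1\gamma\sum_{i=1}^{i_*}\frac{a_i}{T(a_i)} .
\]
Hence $\sum_{i\le i_*}r_i\ge R\wedge\gamma^3\Lambda_n/2$. If $w$ is regular, then $a_i/T(a_i)\le w(1)$, so $r_i\ge\gamma^2(1\wedge R/w(1))a_i/T(a_i)$. This gives the second value of $\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:risk}}

Let $\psi=G(\phi)-p_0$ and $\xi=\hat\psi_n-\psi$. Since $Y\ne0$ almost surely on $\{N\ge1\}$, the process $\xi$ is centered. Let $\Omega_n$ be the event that \eqref{eq:conf} holds with $\mu=f$. We first show that $\PP(\Omega_n^c)\le Cn^{-2}$.

Hoeffding's inequality gives $\PP(|\xi(u)|>6\sqrt{\log n/n})\le4n^{-9}$ for each $u$. We apply this on a grid of mesh $n^{-4}$ in $[0,n]$. The function $\xi$ is Lipschitz with constant $n^{-1}\sum_j|Y_j|+\E|Y|$, and this is at most $2n^2$ with probability at least $1-Cn^{-2}$. This handles the first condition in \eqref{eq:conf}.

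For the second we use Bousquet's inequality \cite{Bousquet}. It concerns $Z=\sup_h\sum_{j}h(Y_j)$, where $h$ ranges over a countable class of centered functions bounded by $b_0$ and with variance at most $v_0$. It states that
\[
\PP\Big(Z\ge\E Z+\sqrt{2x(nv_0+2b_0\E Z)}+b_0x/3\Big)\le e^{-x},\qquad x>0.
\]
By duality, $Z=n\|\xi\|_B$ has this form, with $\E Z\le\sqrt{n|B|}$, $b_0=2\sqrt{|B|}$ and
\[
v_0=\sup_{\|g\|_B\le1}\iint_{B^2}\psi(u-v)\overline{g(u)}g(v)\dd u\dd v\le\int_{-|B|}^{|B|}|\psi|\le C\sqrt{|B|}.
\]
Here we used $|\psi|\le\bar N|\phi|$. Take $x=3\log n$. If $B$ is long, the two deviation terms are $o(\sqrt{n|B|})$, so $\|\xi\|_B^2<4|B|/n$ with probability at least $1-n^{-3}$. There are $O(\log n)$ blocks, and the claim follows.

On $\Omega_n$ we have $\mathcal C_n\subset\Nn(f)$. The inequalities in \eqref{eq:conf} are strict and the candidates are weakly dense, so $\phi$ is a uniform limit on $[0,n]$ of functions $\phi_\mu$ with $\mu\in\mathcal C_n$. Thus, on each block, $\phi$ belongs to the closed convex set on which $\hat\phi_n$ is the projection of $0$. This gives $\|\hat\phi_n-\phi\|_B\le\|\phi\|_B$. By convexity we also have $\|\hat\phi_n-\phi\|_B\le d_B(f)$. We use the second bound if $\inf B<m$ and the first otherwise, and conclude by Plancherel's identity. On $\Omega_n^c$ the loss is at most $Cn$, because $|\hat\phi_n|\le\mathbf 1_{[-n,n]}$.\hfill$\Box$

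\subsection{Proof of Theorem \ref{thm:oracle}}

Under both assumptions $G'(0)=p_1>0$. Since $\phi$ tends to $0$ uniformly over $\F$, there is $U_0\ge1$ such that $|G'(\phi)|\ge p_1/2$ on $[U_0,\infty)$. Fix $\kappa\in(0,1/4)$ and $\tau=n^{-1/2+\kappa}$. We claim that
\begin{equation}\label{eq:sup}
\sup_{[0,n]}|\phi_\mu-\phi|\le2\tau\qquad\text{for all }f\in\F,\ \mu\in\Nn(f).
\end{equation}

Assume \eqref{eq:sup} for the moment. For large $n$ the long blocks lie in $[U_0,\infty)$, and there \eqref{eq:local} gives $|\phi_\mu-\phi|\le4p_1^{-1}|G(\phi_\mu)-G(\phi)|$. Hence $d_B(f)^2\le256|B|/(p_1^2n)$ on long blocks. The other blocks have total length at most $2(\log n)^3$ and contribute at most $Cn^{-1+3\kappa}$. As $512/\pi<163$ and $\kappa$ is arbitrary, Proposition \ref{prop:risk} gives the theorem.

If $G'$ has no zero in $\D$, then $|G'(\phi)|\ge c$ on $[0,\infty)$ by \eqref{eq:inside} and the choice of $u_0$. So \eqref{eq:sup} follows from Lemma \ref{lem:exit}. Assume from now on that $w$ is regular and $\Lambda_\infty=\infty$. Then $tw'(t)\to\infty$, since otherwise $w(t)=O(\log t)$. In particular $w(t)/\log t\to\infty$.

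\paragraph{Step 1: $\phi$ has no contact of infinite order.}
Let $\mathsf m_j=\E|X_1|^j$, a log-convex sequence, and $q(r)=\sup_jr^j/\mathsf m_j$. We use the Denjoy--Carleman theorem \cite[Theorem 19.11]{Rudin}. It states that if $\int_1^\infty r^{-2}\log q(r)\dd r=\infty$, then a function $g$ with $\sup|g^{(j)}|\le2\mathsf m_j$ for all $j$ has no zero of infinite order, unless $g=0$.

For large $r$ put $y=rw'(r)$ and $j=\lfloor y\rfloor-1$. As $tw'(t)$ is nondecreasing, $e^{-w(t)}\le e^{-w(r)}(r/t)^y$ for all $t>0$. Using this at $t=1$ and under the integral,
\[
\mathsf m_j\le1+jM\int_1^\infty t^{j-1}e^{-w(t)}\dd t\le(e^{w(1)}+jM)\,r^ye^{-w(r)} .
\]
Since $y-2<j\le y\le w(1)r$, we get $q(r)\ge cr^{-3}e^{w(r)}$, and the integral diverges. So, for every $z_0\in\D$, all zeros of $\phi-z_0$ have finite order.

\paragraph{Step 2: the order is uniformly bounded.}
Let $g_f=G'\circ\phi$. By \eqref{eq:inside} and the moment bounds, each derivative $g_f^{(i)}(u)$ is continuous in $(f,u)$ on the compact set $\F\times[u_0/2,U_0+1]$. The zeros of $G'$ in $\D$ have finite order, so by Step 1 the zeros of $g_f$ have finite order too. Hence the increasing open sets $\{(f,u):\max_{i\le s}|g_f^{(i)}(u)|>1/s\}$, $s\ge1$, cover this compact set, and one of them covers it. Fix such an $s$. By \eqref{eq:interp} with $j=s+1$, and by the choice of $U_0$, every interval of small length $r$ in $[u_0/2,\infty)$ contains a point $v$ with $|G'(\phi(v))|\ge cr^s$.

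\paragraph{Step 3: crossing.}
Take $\eta=\kappa/s$ and $r=\tau^\eta$. By \eqref{eq:inside}, $G''$ is bounded near $\phi(v)$, so
\[
\Gamma(\phi(v),\tau)\ge(c\tau^\kappa-C\tau)\,\tau/2\ge cn^{-1/2+\kappa/2}\ge\eps_n^* .
\]
Lemma \ref{lem:cross} with $U=n$ gives \eqref{eq:sup}.\hfill$\Box$

\subsection{Upper bounds in Theorems \ref{thm:main} and \ref{thm:group} and Proposition \ref{prop:compact}}

Theorem \ref{thm:oracle}, with $m=n^{1/(2\beta+1)}$ and $\kappa<1/(2\beta+1)$, gives the upper bound in Theorem \ref{thm:main} (i). With $w(t)=t$ it gives the one in Proposition \ref{prop:compact} for $p_1>0$.

For the bounds of order $\Lambda_n^{-2\beta}$ we may assume that $\Lambda_n$ exceeds any given constant, since Proposition \ref{prop:risk} with $m=1$ shows that the risk is bounded. It is then enough to find $U\asymp\Lambda_n$ such that
\begin{equation}\label{eq:goal}
\sup_{[0,U]}|\phi_\mu-\phi|\le Ce^{-c\Lambda_n}\qquad\text{for all }f\in\F,\ \mu\in\Nn(f).
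\end{equation}
Indeed, Proposition \ref{prop:risk} with $m=U/2$ then bounds the risk by $C(U^{-2\beta}+Ue^{-c\Lambda_n}+n^{-1})\le C\Lambda_n^{-2\beta}$.

\paragraph{Regular weights.}
By \eqref{eq:tailmu}, the measure $\nu=\mu-f$ satisfies \eqref{eq:H} for some constant $A$. By \eqref{eq:origin}, enlarging $A$ if necessary, \eqref{eq:dens} holds with $v=0$, $R=u_0$ and $\theta=1$. The last assertion of Lemma \ref{lem:prop} gives the bound \eqref{eq:goal} on $[-c\Lambda_n,0]$, hence on $[0,c\Lambda_n]$ by symmetry.

\paragraph{Bounded $N$ and arbitrary weights.}
Let $K$ be the largest value of $N$, and let $P_\mu$ be the law of $Y$ when the summands have law $\mu$. Apply Lemma \ref{lem:transfer} to $P_f$ and $P_\mu$, with $U=n$ and $j=\lceil\log n\rceil$. For $t\ge1$ it gives
\[
p_K\max\{\mu(x>t),\mu(x<-t)\}^K\le P_\mu(|x|>Kt)\le KMe^{-w(t/4)}+Cn^{-1/3}.
\]
Taking $t=8T(a)$ shows that $\mu$ satisfies \eqref{eq:H}. Now factorize
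\[
G(\phi_\mu)-G(\phi)=(\phi_\mu-\phi)\,Q,\qquad Q=\sum_{j=1}^Kp_j\sum_{i=0}^{j-1}\phi_\mu^i\phi^{j-1-i}.
\]
Both factors are Fourier transforms of measures that satisfy \eqref{eq:H} with a larger constant $A\ge5$. At each point of $[0,n]$ one of them has modulus at most $\sqrt{2\eps_n}\le An^{-1/A}$. Let $c=c(A,1/24)$ be the constant of Lemma \ref{lem:prop} and $U=c\Lambda_n/2$. For one of the two factors, the set $E$ of that lemma satisfies $|E\cap[U,2U]|\ge U/2$.

Let $v$ minimize $F(y)=|E\cap[U,y]|-(y-U)/4$ over $[U,2U]$. Then $|E\cap[v,v+r]|\ge r/4$ for $r\le2U-v$. Also $F(2U)-F(v)\ge U/4$ and $F'\le3/4$, so $2U-v\ge U/3$. Hence \eqref{eq:dens} holds with $R=2U$ and $\theta=1/24$. By Lemma \ref{lem:prop}, this factor is at most $Ae^{-c\Lambda_n}$ on $[v-2U,v]\supset[0,U]$. Since $Q(0)=\bar N$, the factor is $\phi_\mu-\phi$, and \eqref{eq:goal} holds.

\paragraph{Compact support and arbitrary $N$.}
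Here we restrict $\mathcal C_n$ and $\Nn(f)$ to measures supported by $[-1,1]$, which does not affect the proof of Proposition \ref{prop:risk}. Let $d=\lfloor\log n/(4\log\log n)\rfloor$ and $U=d/(4e^2)$. The Taylor polynomial of $\phi_\mu-\phi$ of degree $d-1$ at $0$ has error at most $2|u|^d/d!$. By \eqref{eq:origin} and the Remez inequality,
\[
\sup_{[-U,U]}|\phi_\mu-\phi|\le\Big(\frac{4U}{u_0}\Big)^d\Big(C\eps_n+\frac{2u_0^d}{d!}\Big)+\frac{2U^d}{d!}\le Cn^{1/4}\eps_n+4e^{-d}.
\]
Taking $m=U/2$ bounds the risk by $Cd^{-2\beta}$. (Continuation from the origin is used in a similar way, for repeated measurements, in \cite{CGL24}.)\hfill$\Box$

\subsection{Lower bounds and non-identifiability}

\subsubsection{The rate of direct observations}

Let $f_*$ be a smooth density supported by $[-1,1]$ and positive on $[0,1/2]$. Let $h\neq0$ be smooth, supported by $[0,1]$, with integral $0$. With $m=\lceil n^{1/(2\beta+1)}\rceil$, consider
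\[
f_*(x)+cm^{-\beta}\sum_{l=0}^{m-1}\omega_lh(2mx-l),\qquad\omega\in\{0,1\}^m .
\]
For small $c$ these are densities. Their Sobolev norms are bounded, by interpolation between integer orders, so they lie in $\F$ for large $L$ and $M$. If $\omega$ and $\omega'$ differ in one coordinate, the Kullback--Leibler divergence between the two densities is at most $Cc^2/n$. Revealing $N$ and the summands shows that the divergence between the two laws of $Y$ is at most $\bar N$ times this. Assouad's lemma \cite[Section 2.7]{Tsybakov} gives $\Rn\ge cn^{-2\beta/(2\beta+1)}$.

\subsubsection{Changing the branch}

Let $z_0\in\D$ be a zero of $G'$. Near $0$ we can write $G(z_0+z)-G(z_0)=\zeta(z)^k$, where $k\ge2$ and $\zeta$ is conformal with $\zeta(0)=0$. Define
\[
\sigma(z)=\zeta^{-1}\big(e^{2i\pi/k}\zeta(z)\big)=\sum_{j\ge1}\sigma_jz^j .
\]
Then $\sigma_1=e^{2i\pi/k}$, $|\sigma_j|\le H^j$ for some $H\ge1$, and $G(z_0+\sigma(z))=G(z_0+z)$ for small $z$.

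Let $\varrho$ be a density from Lemma \ref{lem:ingham}, let $U>\lambda$ and let $\alpha>0$ be small. Set
\[
h_0(x)=2\re\big(e^{-iUx}\alpha\varrho(x)\big),\qquad h_1(x)=2\re\Big(e^{-iUx}\sum_{j\ge1}\sigma_j\alpha^j\varrho^{*j}(x)\Big).
\]
On $[0,\infty)$ their Fourier transforms are $\alpha\phi_\varrho(u-U)$ and $\sigma(\alpha\phi_\varrho(u-U))$. Therefore $\int h_i=0$, and
\begin{equation}\label{eq:h}
|h_i|\le2\sum_{j\ge1}(H\alpha)^j\varrho^{*j},\qquad\|h_i\|\le C\alpha\|\varrho\|,\qquad\|h_0-h_1\|\ge c\alpha\|\varrho\| .
\end{equation}
Suppose that $g$ is a density such that
\begin{equation}\label{eq:g}
\phi_g=z_0\ \text{ on }[U-\lambda,U+\lambda],\qquad|h_0|\le g,\quad|h_1|\le g .
\end{equation}
Then $g+h_0$ and $g+h_1$ are distinct densities and $G(\phi_{g+h_0})=G(\phi_{g+h_1})$ on $\R$. So they give the same law to $Y$.

\subsubsection{Proof of Theorem \ref{thm:main} (iii)}

Let $\omega(x)=e^{-w(|x|)}(1+x^2)^{-1}$. Subadditivity of $w$ gives $\omega*\omega\le C\omega$ and $\omega(x-y)\ge\omega(x)\omega(y)/2$. Take $\varrho$ from Lemma \ref{lem:ingham} with $t_j=T(j)/e$, $j\ge1$. This is possible because $\sum_j1/T(j)\le\Lambda_\infty<\infty$. We have $\mathsf n(t)\ge w(t)-1$ for $t\ge1$, and $e^{-w(t)}\le C/(1+t)$. So $\varrho\le Ce^{-4w(|\cdot|)}\le C\omega$, and $\varrho^{*j}\le C^j\omega$.

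The density $\varrho_*=\varrho*\omega/\int\omega$ satisfies $c\omega\le\varrho_*\le C\omega$, and $\phi_{\varrho_*}$ vanishes outside $(-\lambda,\lambda)$. If $z_0=0$, take $g=\varrho_*$ and $U=3\lambda$. If $z_0\ne0$, define
\[
\pi_0(x)=\frac{\varrho(x)}{\varrho(0)}\,\frac{\sin(2\lambda x)}{\pi x}.
\]
Its Fourier transform equals $1$ on $[-\lambda,\lambda]$ and vanishes outside $[-3\lambda,3\lambda]$. As $\pi_0$ is continuous and $\pi_0/\omega\to0$ at infinity,
\begin{equation}\label{eq:transl}
\sup_x\frac{|\pi_0(x)-\pi_0(x-y)|}{\omega(x)}\longrightarrow0\qquad\text{as }y\to0 .
\end{equation}
Let $\chi$ be a smooth, compactly supported density, symmetric about $\arg z_0$ and sufficiently concentrated. Then $(1-\theta)\phi_\chi(1)=z_0$ for some $\theta\in(0,1)$. Put $\chi_U(x)=U\chi(Ux)$ and
\[
e_U(x)=(1-\theta)e^{-iUx}\int\chi_U(y)e^{iUy}\big(\pi_0(x)-\pi_0(x-y)\big)\dd y .
\]
The Fourier transform of $e_U$ is $\big(z_0-(1-\theta)\phi_{\chi_U}(u)\big)\phi_{\pi_0}(u-U)$. By \eqref{eq:transl} we can fix $U>4\lambda$ so large that $|e_U|\le\theta\varrho_*/4$. Then
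\[
g=(1-\theta)\chi_U+\theta\varrho_*+2\re e_U
\]
is a density, and $\phi_g=z_0$ on $[U-\lambda,U+\lambda]$.

In both cases $c\omega\le g\le C\omega$. By \eqref{eq:h}, $|h_i|\le C\alpha\omega$, so \eqref{eq:g} holds for small $\alpha$. The densities $g+h_i$ are bounded by $C\omega$ and their Fourier transforms decay faster than any power. They belong to $\F$ when $L$ and $M$ are large.\hfill$\Box$

\subsubsection{Lower bounds when $p_1=0$}

Now $z_0=0$. We build an exactly indistinguishable pair whose tails are correct down to the level $n^{-2}$, and then truncate it. Let $J=\lceil2\log n\rceil$. We treat three cases together:
\begin{enumerate}
\item[(a)] $w$ is regular (Theorem \ref{thm:main} (ii));
\item[(b)] $N=K$ and $w$ is any weight (Theorem \ref{thm:group});
\item[(c)] the densities have compact support (Proposition \ref{prop:compact}).
\end{enumerate}
In cases (a) and (b) set
\[
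W=w\wedge J,\qquad t_j=\frac{T(j)}{8e},\qquad T_*=T(J),\qquad\lambda=32e\int_0^J\frac{\mathrm da}{T(a)}\asymp\Lambda_n .
\]
In case (c) set
\[
W(t)=J(t\wedge1),\qquad t_j=\frac j{8eJ},\qquad T_*=1,\qquad\lambda=32eJ(1+\log J).
\]
We must show that $\Rn\ge c\lambda^{-2\beta}$. Lemma \ref{lem:ingham}, applied to $t_1,\dots,t_J$, gives a density $\varrho$ with
\[
\int_{|x|>t}\varrho\le Ce^{-2W(8t)},\qquad t\ge0 .
\]
In particular $\varrho$ has mass at least $1/2$ on a fixed interval, so $\|\varrho\|\ge c$.

\paragraph{A dominating density.}
In case (b), $\sigma$ is linear and we take $\varrho_*=\varrho$. In cases (a) and (c), $W$ is continuous and subadditive. The tail bound gives $\int e^{W(4|x|)}\varrho\le C_1$ for a constant $C_1\ge1$, hence $\int e^{W(4|x|)}\varrho^{*j}\le C_1^j$. We take
\[
\varrho_*=(1-\vartheta)\sum_{j\ge1}\vartheta^{j-1}\varrho^{*j},\qquad\vartheta=\frac1{2C_1}.
\]
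In all cases $\varrho_*$ is a density, $\phi_{\varrho_*}$ vanishes outside $(-\lambda,\lambda)$, $\|\varrho_*\|\le\|\varrho\|$ and $\int_{|x|>t}\varrho_*\le Ce^{-W(4t)}$. Moreover $|h_i|\le C_2\alpha\varrho_*$ for small $\alpha$.

\paragraph{The pair.}
Let $U=3\lambda$ and $\alpha=c\lambda^{-\beta}/\|\varrho\|$ with $c$ small; note that $\lambda$ is bounded away from $0$. Let $\chi$ be a smooth density supported by $[-1/8,1/8]$, and
\[
g=(1-C_2\alpha)\,\varrho*\chi+C_2\alpha\varrho_* .
\]
Then \eqref{eq:g} holds. So $g_i=g+h_i$, $i=0,1$, give the same law to $Y$, and $\|g_0-g_1\|\ge c\lambda^{-\beta}$. Their Sobolev norms are bounded. Indeed $|\phi_{\varrho*\chi}|\le|\phi_\chi|$, and the remaining part of $g_i$ has spectrum in $[-4\lambda,4\lambda]$ and norm at most $C\lambda^{-\beta}$. We also have $g_i\le C\lambda$ and
\begin{equation}\label{eq:tailg}
\int_{|x|>t}g_i\le Ce^{-W(4t)},\qquad t\ge1/4 .
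\end{equation}

\paragraph{Truncation.}
Let $\pi_1:\R\to[0,1]$ be smooth, equal to $1$ on $[-1/3,1/3]$ and to $0$ outside $(-1/2,1/2)$. Let $f_i$ be the density proportional to $g_i\,\pi_1(\cdot/T_*)$. Since $W(4T_*/3)=J$, \eqref{eq:tailg} gives
\[
\int|f_i-g_i|\le Cn^{-2},\qquad\|f_i-g_i\|^2\le C\lambda n^{-2}.
\]
As $T_*\ge1$, multiplication by $\pi_1(\cdot/T_*)$ increases the Sobolev norm by a bounded factor. The tail condition in \eqref{eq:class} is trivial for $t\le1$ when $M\ge e^{w(1)}$, and for $t\ge T_*/2$. For the other values of $t$, which occur only in cases (a) and (b), it follows from \eqref{eq:tailg} because $W(t)=w(t)$ there. So $f_0,f_1\in\F$ for large $L$ and $M$.

By coupling the summands, the laws of $Y$ under $f_i$ and $g_i$ are within total variation distance $\bar N\int|f_i-g_i|$. Hence the laws of the sample under $f_0$ and $f_1$ are within distance $C/n$. Since $\lambda\le C(\log n)^2$, we still have $\|f_0-f_1\|\ge c\lambda^{-\beta}$. The two-point bound \cite[Theorem 2.2]{Tsybakov} gives $\Rn\ge c\lambda^{-2\beta}$. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:group} and of Proposition \ref{prop:compact}.\hfill$\Box$

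\subsection{Proof of Theorem \ref{thm:zeros}}

By \eqref{eq:Z}, $f$ belongs to a fixed class $\F$ with $\beta=(2b-1)/4$. Set
\[
U=n^{\frac{1-\kappa}{2Kb}},\qquad\tau=U^{-b}n^{-\kappa/4},\qquad\eta=\frac\kappa{4K(s+1)},\qquad r=\tau^\eta .
\]
Then $\eps_n^*\le\tau\to0$, $r$ is a negative power of $n$, and $r^{sK}\ge n^{-\kappa/8}$. Let $I\subset[0,U]$ be an interval of length $r$. Each derivative of $\phi$ is bounded by a constant, so \eqref{eq:Z} and \eqref{eq:interp} give, for every $j>s$,
\[
cU^{-b}\le C_j\Big(r^{-s}\sup_I|\phi|+r^{j-s}\Big).
\]
Fix $j$ so large that $r^{j-s}=o(U^{-b})$. Then $I$ contains a point $v$ with $|\phi(v)|\ge cr^sU^{-b}$. In particular $\tau/|\phi(v)|\le Cn^{-\kappa/8}\to0$, and since $G(z)=z^K$,
\[
\Gamma(\phi(v),\tau)\ge c|\phi(v)|^{K-1}\tau\ge cr^{sK}U^{-Kb}n^{-\kappa/4}\ge cn^{-1/2+\kappa/8}\ge\eps_n^* .
\]
Lemma \ref{lem:cross} gives $|\phi_\mu-\phi|\le2U^{-b}$ on $[0,U]$ for all $\mu\in\Nn(f)$. Proposition \ref{prop:risk} with $m=U/2$ bounds the risk by $CU^{1-2b}+C/n$, which is the result.\hfill$\Box$

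\end{document}
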